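# The Cooperon and Exact Bounds on the Density of States of Type-II Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the lowest eigenvalue $W=2eDH/c$ of the Cooperon controls the density of states of a dirty type-II superconductor to all orders in the order parameter, for every arrangement of vortices. Within the quasiclassical theory of the dirty limit, the mixed state obeys sharp inequalities that compare it with a Dynes superconductor of width $W/2$. At zero temperature every self-consistent state satisfies $\rho(0)/\rho_0\ge h/\sqrt{4+h^2}$, where $h=H/H_{c2}$. We also bound the typical local density of states and the condensation energy. For order parameters in the lowest Landau level we obtain a closed formula with an explicit error bound. The random pairing matrix model is exact through fourth order for a Gaussian vortex array, but fails at sixth order or earlier for every array.

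## I. Introduction

In this paper we ask how much of the quasiparticle spectrum of the mixed state is fixed by the Cooperon. Bahcall [1] related the Cooperon to the variance of the pairing matrix, and reached higher orders by assuming that the matrix elements are independent. We will show that there is an exact connection, valid to all orders, which needs no such assumption. It arises because the vortices force the Green's function to cover half a sphere once for each flux quantum.

The rest of this section describes the three subjects on which we draw. Section II sets up the model. Section III derives the bounds for an arbitrary order parameter, and the closed formula for the lowest Landau level. In section IV we impose self-consistency and obtain bounds that depend only on $H/H_{c2}$. In section V we determine the accuracy of the random matrix model and discuss weak fields. Section VI collects the results and some open questions.

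### A. Random Pairing Matrices

References [1,2] write the Bogoliubov-de Gennes Hamiltonian in the eigenbasis of the normal metal and make three assumptions. The order parameter is taken to be uncorrelated with the normal-state Green's functions. Its correlator is given a Gaussian form, which selects the lowest Landau level of the Cooperon. Finally, the pairing matrix elements are taken to be independent.

The first two assumptions give a Lorentzian variance of width $W$, and the third gives an integral equation for the density of states. The model reproduces $H_{c2}$, but it does not reduce to the BCS theory as $H\to0$.

### B. Dirty Type-II Superconductors

The diffusive regime is described to all orders in the order parameter by the Usadel equation [3], which is the saddle point of the sigma model for disordered superconductors [4,5]. Analytic results for the mixed state come from expansions near $H_{c2}$ [6,7]. At lower fields the quasiclassical equations are solved numerically for a chosen vortex geometry [8,9]. For example, Miranović, Ichioka and Machida found $\rho(0)/\rho_0\approx0.8\,h$ for a hexagonal lattice at weak fields in the dirty limit [9].

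Tunneling spectra of the mixed state are often fitted to the Dynes formula [10] with an adjustable width (see Ref. [11]). Herman and Hlubina derived that formula from pair-breaking disorder, without vortices [12]. We know of no earlier exact bound on the density of states that holds at all fields and for all vortex positions.

### C. Topological Bounds

The gradient energy of a unit vector field in two dimensions is bounded below by its topological charge. This idea is due to Belavin and Polyakov and to Bogomolny [13], and Schroers applied it to a gauged sigma model [14]. The relation between charge density and vorticity is that of Mermin and Ho [15]. Our contribution is to combine weighted forms of these relations with the Usadel equation. The weights turn an energy bound into bounds on the spectrum.

## II. Usadel Model

We consider a weak-coupling $s$-wave superconductor with $\lambda_F\ll\ell\ll\xi_0$ in a uniform field $H>0$. We neglect the Zeeman energy and set $\hbar=k_B=1$. The Usadel equation is our starting point, and "exact" always means exact within that theory.

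The sample is a two-dimensional torus of any size, threaded by an integer number of flux quanta. Angle brackets denote spatial averages. Let $\nabla_j$ act as $\partial_j-2ieA_j/c$ on fields of charge $2e$ and as $\partial_j$ on neutral fields. With $b=2eH/c$ we have $[\nabla_1,\nabla_2]=-ib$, so $\nabla_\pm=\nabla_1\pm i\nabla_2$ satisfy

$$
\langle|\nabla_\pm\psi|^2\rangle=\langle|\nabla\psi|^2\rangle\mp b\langle|\psi|^2\rangle . \tag{1}
$$

The Cooperon is $(2\omega-D\nabla^2)^{-1}$, where $D$ is the diffusion constant. The operator $-D\nabla^2$ has eigenvalues $(2k+1)W$, with $W=Db$. The lowest Landau level is the kernel of $\nabla_+$. We define

$$
\Gamma=W/2,\qquad y=\omega+\Gamma .
$$

The order parameter $\Delta({\bf r})$ is any smooth field of charge $2e$. We write $\phi^2=\langle|\Delta|^2\rangle$ and $\Delta_m=\max|\Delta|$.

At Matsubara frequency $\omega>0$ the Green's function is a unit vector ${\bf n}=(f,g)$, with $f$ complex and $g$ real. With ${\bf v}=(\Delta,\omega)$, the Usadel equation reads

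$$
-\tfrac D2\nabla^2{\bf n}+\mu\,{\bf n}={\bf v},\qquad \mu={\bf v}\cdot{\bf n}-\tfrac D2|\nabla{\bf n}|^2 . \tag{2}
$$

Its last component is

$$
-\tfrac D2\partial^2g+\mu g=\omega . \tag{3}
$$

The physical solution has $g>0$. The function $g$ is the local density of states smoothed over a width $\omega$:

$$
g({\bf r},\omega)=\int\frac{dE}{\pi}\,\frac{\omega}{E^2+\omega^2}\,\frac{\rho({\bf r},E)}{\rho_0}. \tag{4}
$$

Equation (2) is the stationarity condition for

$$
S[{\bf n}]=\Big\langle{\rm Re}\,\bar\Delta f+\omega(g-1)-\tfrac D4|\nabla{\bf n}|^2\Big\rangle . \tag{5}
$$

We need three properties of this functional. First, a physical solution exists. A maximizer of $S$ exists by the direct method, and we may take $g\ge0$ because replacing $g$ by $|g|$ does not lower $S$. It is smooth by the standard regularity theory for energy minimizers in two dimensions [16]. It has $g>0$, since at a zero of $g$ the left side of Eq. (3) would be non-positive.

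Second, any smooth solution with $g>0$ is the unique maximizer. We use an argument familiar from harmonic maps into a hemisphere [17]. Write another unit field as ${\bf n}+g{\bf p}$. Equation (2) and the constraint $2{\bf n}\cdot{\bf p}=-g|{\bf p}|^2$ give

$$
S[{\bf n}]-S[{\bf n}+g{\bf p}]=\tfrac12\Big\langle\tfrac D2|\nabla(g{\bf p})|^2+\mu g^2|{\bf p}|^2\Big\rangle
=\tfrac12\Big\langle\tfrac D2g^2|\nabla{\bf p}|^2+\omega g|{\bf p}|^2\Big\rangle ,
$$

where the last step uses Eq. (3). This is positive unless ${\bf p}=0$.

The maximum $\mathcal S(\omega)$ is convex in $\omega$, with derivative $\langle g\rangle-1$. Hence $\langle g\rangle$ has a limit as $\omega\to0^+$, and this limit is the zero-energy density of states $\rho(0)/\rho_0$.

Third, at the minimum of $g$, Eq. (3) gives $\omega\le\mu g\le\Delta_m|f|g+\omega g^2$. Thus $|f|/g\le\Delta_m/\omega$ at that point, which is where $|f|/g$ is largest. Therefore, everywhere,

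$$
|f|\le\frac{\Delta_m}{\sqrt{\omega^2+\Delta_m^2}} . \tag{6}
$$

## III. The Density of States and the Cooperon

The topological charge density is $q={\bf n}\cdot(\nabla_1{\bf n}\times\nabla_2{\bf n})$. Where $f\ne0$, write $f=e^{i\vartheta}\sin\theta$, $g=\cos\theta$ and ${\bf Q}=\partial\vartheta-2e{\bf A}/c$. Then

$$
|\nabla{\bf n}|^2=|\partial\theta|^2+\sin^2\!\theta\,|{\bf Q}|^2,\qquad q=\sin\theta\;\partial\theta\times{\bf Q}.
$$

The inequality between arithmetic and geometric means gives

$$
|\nabla{\bf n}|^2\ge2q,\qquad |\nabla{\bf n}|^2+\frac{|\partial g|^2}{g^2}\ge\frac{2q}{g}. \tag{7}
$$

Let $u(g)$ be smooth on $(0,1]$, and let $\kappa(g)=\int_g^1u$. The vector field

$$
\kappa{\bf Q}=\frac{\kappa(g)}{1-g^2}\,{\rm Im}(\bar f\nabla f)
$$

is gauge invariant. It is smooth even at the vortices, because $\kappa(1)=0$. Since ${\rm curl}\,{\bf Q}=-b$ away from the vortices, its curl is $uq-b\kappa$. The average of a curl vanishes, so

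$$
\langle u(g)\,q\rangle=b\,\Big\langle\int_g^1u\Big\rangle . \tag{8}
$$

The vortex positions have dropped out. We now use Eq. (8) with three different weights. The results compare ${\bf n}$ with the local Dynes Green's function, which is the BCS one with $\omega$ replaced by $y$:

$$
{\bf n}_*=\frac{(\Delta,y)}{R},\qquad R({\bf r})=\sqrt{y^2+|\Delta({\bf r})|^2}.
$$

### A. Average and Typical Density of States

Averaging Eq. (3), and using Eqs. (7) and (8) with $u=g$, gives

$$
\langle g\,{\rm Re}\,\bar\Delta f\rangle-\omega\langle|f|^2\rangle=\tfrac D2\langle g|\nabla{\bf n}|^2\rangle\ge D\langle gq\rangle=\Gamma\langle|f|^2\rangle .
$$

That is,

$$
\langle g\,{\rm Re}\,\bar\Delta f\rangle\ge y\langle|f|^2\rangle . \tag{9}
$$

Add $y\langle g^2\rangle$ to both sides and note that ${\rm Re}\,\bar\Delta f+yg\le R$. This yields our main result:

$$
\boxed{\;\Big\langle g\,\sqrt{(\omega+\Gamma)^2+|\Delta|^2}\Big\rangle\ \ge\ \omega+\Gamma\;} \tag{10}
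$$

for every order parameter and every $\omega>0$. In particular,

$$
\frac{\rho(0)}{\rho_0}\ge\frac{\Gamma}{\sqrt{\Gamma^2+\Delta_m^2}} . \tag{11}
$$

Equation (9) also gives a bound in terms of $\phi$. Let $X=\langle|f|^2\rangle$. By the Schwarz inequality, $yX\le\phi\,(X-\langle|f|^4\rangle)^{1/2}\le\phi\,(X-X^2)^{1/2}$. Hence $X\le\phi^2/(y^2+\phi^2)$, and

$$
\langle g^2\rangle\ge\frac{y^2}{y^2+\phi^2},\qquad
\langle{\rm Re}\,\bar\Delta f\rangle\le\frac{\phi^2}{\sqrt{y^2+\phi^2}} . \tag{12}
$$

Next, divide Eq. (3) by $g$ before averaging. With $u=1/g$ we find

$$
\langle{\rm Re}\,\bar\Delta f\rangle=\frac D2\Big\langle|\nabla{\bf n}|^2+\frac{|\partial g|^2}{g^2}\Big\rangle+\omega\Big\langle\frac1g-g\Big\rangle\ge-2y\,\langle\ln g\rangle ,
$$

where we used $1/g-g\ge-2\ln g$. Combining this with Eq. (12) bounds the geometric mean, or typical value, of the local density of states:

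$$
\langle\ln g\rangle\ge-\frac{\phi^2}{2y\sqrt{y^2+\phi^2}} . \tag{13}
$$

### B. Free Energy and Exact Solutions

In the Riccati variable $\gamma=f/(1+g)$ one has $|\nabla{\bf n}|^2-2q=4|\nabla_+\gamma|^2/(1+|\gamma|^2)^2$. Equation (8) with $u=1$ therefore gives

$$
\tfrac D4\langle|\nabla{\bf n}|^2\rangle=\Gamma\langle1-g\rangle+\mathcal B[{\bf n}],\qquad
\mathcal B[{\bf n}]=D\Big\langle\frac{|\nabla_+\gamma|^2}{(1+|\gamma|^2)^2}\Big\rangle .
$$

The first term shifts $\omega$ to $y$ in Eq. (5). For any smooth unit field with $g>0$, we thus have the identity

$$
S[{\bf n}]=\mathcal S_D-\tfrac12\langle R\,|{\bf n}-{\bf n}_*|^2\rangle-\mathcal B[{\bf n}],\qquad \mathcal S_D=\langle R-y\rangle . \tag{14}
$$

It follows that $\mathcal S\le\mathcal S_D$.

This bound and Eq. (10) are sharp. Fix $\omega$, take any $\gamma$ in the lowest Landau level with $|\gamma|<1$, and set

$$
\Delta=\frac{2y\gamma}{1-|\gamma|^2}.
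$$

Then ${\bf n}={\bf n}_*$ and $\mathcal B=0$, so $\gamma$ solves the nonlinear Usadel equation exactly at that frequency. For this solution $\mathcal S=\mathcal S_D$, and $gR=y$ at every point.

Equations (10)–(13) and the bound $\mathcal S\le\mathcal S_D$ also hold for smooth solutions in three dimensions, with arbitrarily curved vortex lines. One applies Eq. (8) in each plane normal to the field, and the extra gradient terms have the favorable sign.

### C. The Lowest Landau Level

Suppose now that $\nabla_+\Delta=0$, which is the case selected in Ref. [1]. The amplitude and the vortex positions remain arbitrary. Since the solution maximizes $S$, Eq. (14) gives

$$
\tfrac12\langle R|{\bf n}-{\bf n}_*|^2\rangle\le\mathcal S_D-\mathcal S\le\eta\equiv\mathcal B[{\bf n}_*] . \tag{15}
$$

The error $\eta$ can be evaluated exactly. We have $\gamma_*=\Delta/(y+R)$ and $1+|\gamma_*|^2=2R/(y+R)$, so

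$$
\eta=D\Big\langle\frac{(R-y)\,|\partial R|^2}{4R^2(R+y)}\Big\rangle .
$$

In the lowest Landau level $\partial^2\ln|\Delta|=-b$ away from the zeros. If $K(y)=0$, the vector field $K(R)\,\partial\ln|\Delta|=KR\,\partial R/(R^2-y^2)$ is smooth. Averaging its divergence gives

$$
\Big\langle\frac{K'R\,|\partial R|^2}{R^2-y^2}\Big\rangle=b\langle K\rangle .
$$

The choice $K'=(R-y)^2/4R^3$ then yields

$$
\eta=\frac\Gamma2\Big\langle\sum_{j\ge3}\frac{x^j}{j}\Big\rangle,\qquad x=1-\frac yR . \tag{16}
$$

To bound this uniformly, let $P(x)=x/[8(1-x)]-\sum_{j\ge3}x^j/j$. Then $P(0)=0$ and

$$
P'(x)=\frac{(2x-1)(4x^2-2x-1)}{8(1-x)^2}.
$$

The only interior minimum is at $x=(1+\sqrt5)/4$, where $P\approx0.5295-0.5193>0$. So $P\ge0$ on $[0,1)$. Since $R-y=yx/(1-x)$, we obtain

$$
\Big(1-\frac{\Gamma}{16y}\Big)\,\mathcal S_D\le\mathcal S\le\mathcal S_D . \tag{17}
$$

The local Dynes formula therefore gives $\mathcal S$ to within one part in sixteen, at every frequency and every amplitude. Equations (15) and (16) also bound the mean square error of the local density of states.

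We will also need the expansion in $\phi$. Write $\Delta=\phi\chi$, and define

$$
Y=2y,\qquad\beta=\langle|\chi|^4\rangle,\qquad\sigma=\langle|\chi|^6\rangle .
$$

Let $p_k$ be the mean square of the projection of $|\chi|^2\chi$ onto Landau level $k$.

The linearization of Eq. (2) about the normal state is the inverse Cooperon, which is invertible for ${\rm Re}\,\omega>-\Gamma$. Treating $f$ and $\bar f$ as independent, the implicit function theorem shows that the solution is analytic in $\phi$ and $\omega$ for small $\phi$. This holds on any compact subset of that half plane, including real energies $\omega=-iE$.

We have $\gamma_*=\Delta/Y-w+O(\phi^5)$, with $w=|\Delta|^2\Delta/Y^3$, and $\delta\equiv\gamma-\gamma_*=O(\phi^3)$. By Eq. (14), the sixth-order term of $\mathcal S_D-\mathcal S$ is the minimum over $\delta$ of

$$
Y\langle|\delta|^2\rangle+D\langle|\nabla_+(\delta-w)|^2\rangle .
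$$

On level $k$ the second quadratic form has eigenvalue $2kW$. Minimizing level by level and expanding $\mathcal S_D$ gives

$$
\mathcal S=\frac{\phi^2}{Y}-\frac{\beta\phi^4}{Y^3}+\frac{\phi^6}{Y^5}\Big[2\sigma-\sum_{k\ge1}\frac{2kW\,p_k}{Y+2kW}\Big]+O(\phi^8). \tag{18}
$$

The first two terms are those of the known expansion near $H_{c2}$ [6,7]. Differentiating and continuing to real energies,

$$
\frac{\rho(E)}{\rho_0}={\rm Re}\,\Big\langle\frac{\Gamma-iE}{\sqrt{(\Gamma-iE)^2+|\Delta({\bf r})|^2}}\Big\rangle+O(\phi^6). \tag{19}
$$

The leading correction follows from the sum in Eq. (18).

The weights $p_k$ obey a sum rule. We have $|\nabla_+(|\chi|^2\chi)|=|\chi|^2|\nabla_-\chi|$, so $\sum_k2kb\,p_k=\langle|\chi|^4|\nabla_-\chi|^2\rangle$. The function $\chi^3$ lies in the lowest Landau level for three times the charge. Equation (1) then gives $9\langle|\chi|^4|\nabla_-\chi|^2\rangle=\langle|\nabla_-\chi^3|^2\rangle=6b\sigma$. Hence

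$$
\sum_k k\,p_k=\sigma/3 . \tag{20}
$$

## IV. Upper Critical Field and Self-Consistent States

We now drop the restriction to the lowest Landau level and impose the gap equation. With dimensionless coupling $\lambda$, the gap equation and the free energy density relative to the normal state are

$$
\Delta=2\pi T\lambda\sum_{0<\omega<\omega_D}f,\qquad
\frac{\mathcal F}{\rho_0}=\frac{\phi^2}{\lambda}-4\pi T\sum_{0<\omega<\omega_D}\mathcal S(\omega). \tag{21}
$$

The results below apply to every smooth nonzero solution, whether or not it is periodic or stable.

Multiply the gap equation by $\bar\Delta$, average, and use Eq. (12). This gives

$$
1\le2\pi T\lambda\sum_{0<\omega<\omega_D}\frac{1}{\sqrt{(\omega+\Gamma)^2+\phi^2}} . \tag{22}
$$

At $\phi=0$, equality is the Maki-de Gennes condition for $H_{c2}(T)$ [6]. The right side decreases with both $\phi$ and $\Gamma$. Therefore no superconducting solution of any amplitude exists for $H\ge H_{c2}(T)$. This is a global statement, which the linearized theory cannot provide.

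At $T=0$ and weak coupling, $1/\lambda=\ln(2\omega_D/\Delta_0)$, and Eq. (22) becomes $\Gamma+\sqrt{\Gamma^2+\phi^2}\le\Delta_0$. We recover $W(H_{c2})=\Delta_0$, as in Ref. [1], so that $\Gamma=h\Delta_0/2$. Inserting Eq. (6) into the gap equation at the maximum of $|\Delta|$ similarly bounds $\Delta_m$. The two results are

$$
\phi^2\le\Delta_0^2(1-h),\qquad\Delta_m\le\Delta_0 . \tag{23}
$$

We substitute these into Eqs. (11) and (13), let $\omega\to0^+$, and use $\langle g\rangle\ge\exp\langle\ln g\rangle$. For all $0<h<1$,

$$
\boxed{\;\frac{\rho(0)}{\rho_0}\ \ge\ \max\Big\{\frac{h}{\sqrt{4+h^2}},\ \exp\Big[-\frac{2(1-h)}{h(2-h)}\Big]\Big\}\;} \tag{24}
$$

The left side is also the linear specific heat coefficient in units of its normal-state value. The second entry on the right bounds the typical local density of states as well.

In the same limit, Eq. (12) gives

$$
\langle g^2\rangle\ge\Big(\frac{h}{2-h}\Big)^2 . \tag{25}
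$$

The local heat diffusion constant at zero energy is $Dg^2$ [18]. Equation (25) is therefore a lower bound on the residual thermal conductivity along straight vortices, relative to the normal state.

For the free energy we use $\mathcal S\le\mathcal S_D$ and integrate over $\omega$. With $R_0=\sqrt{\Gamma^2+|\Delta|^2}$,

$$
\frac{\mathcal F}{\rho_0}\ge\Big\langle|\Delta|^2\ln\frac{\Gamma+R_0}{\Delta_0}-\frac{|\Delta|^2}{2}+\Gamma(R_0-\Gamma)\Big\rangle .
$$

The derivative of the integrand with respect to $|\Delta|^2$ is $\ln[(\Gamma+R_0)/\Delta_0]$. Its minimum is therefore at $|\Delta|^2=\Delta_0^2(1-h)$, and

$$
\mathcal F\ge-\tfrac12\rho_0\Delta_0^2\,(1-h)^2 . \tag{26}
$$

We can test these bounds against the known behavior near $H_{c2}$. The first two terms of Eq. (18) give, to leading order in $1-h$,

$$
\phi^2=\frac{\Delta_0^2(1-h)}{\beta},\qquad1-\frac{\rho(0)}{\rho_0}=\frac{2(1-h)}{\beta},\qquad\mathcal F=-\frac{\rho_0\Delta_0^2(1-h)^2}{2\beta}.
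$$

Equations (23), (24) and (26) reproduce these expressions with $\beta$ replaced by 1. For the triangular lattice $\beta\approx1.16$, so little has been lost. At weak fields Eq. (24) has slope $1/2$, compared with the numerical value $0.8$ for that lattice [9].

## V. Connection with the Random Matrix Model, and the Weak Field Limit

We can now determine the accuracy of the assumption of independent matrix elements. Let $L(\varepsilon)=(W/\pi)/(\varepsilon^2+W^2)$. At energy $i\omega$, write the diagonal electron and hole Green's functions of the random matrix model as $-ia(\varepsilon)$ and $-i\bar a(\varepsilon)$. The integral equation of Ref. [2] becomes

$$
1/a=\omega+i\varepsilon+\phi^2L*\bar a ,
$$

where the star denotes convolution. The counterpart of $\langle g\rangle$ is $\int{\rm Re}\,a\,d\varepsilon/\pi$.

Put $a=a_0(1+s)$, with $a_0=1/(\omega+i\varepsilon)$. The counterpart of $\mathcal S$ is the stationary value of

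$$
\mathcal S_{\rm RM}=\int\frac{d\varepsilon}{2\pi}\Big\{2\,{\rm Re}\,[s-\ln(1+s)]+\phi^2a\,(L*\bar a)\Big\}.
$$

Indeed, varying $a$ gives the integral equation, and the derivative with respect to $\omega$ is $\int{\rm Re}(a-a_0)\,d\varepsilon/\pi$.

To first order $s=-\phi^2a_0B$, where $B=L*\bar a_0=1/(\omega+W-i\varepsilon)$. By stationarity this determines $\mathcal S_{\rm RM}$ through sixth order:

$$
\mathcal S_{\rm RM}=\phi^2I_1-\phi^4I_2+\phi^6\big(\tfrac23I_3+J\big)+O(\phi^8).
$$

Here $I_m=\int(a_0B)^m\,d\varepsilon/2\pi$, and contour integration gives $I_1=1/Y$, $I_2=2/Y^3$ and $I_3=6/Y^5$. The remaining term is

$$
J=\int\frac{d\varepsilon}{2\pi}\,(a_0^2B)\,\big(L*\overline{a_0^2B}\big)=\int dt\;\zeta(t)^2e^{-W|t|},
$$

where $a_0^2B=\int\zeta(t)e^{-i\varepsilon t}dt$. Explicitly, $\zeta=e^{-\omega t}(t/Y+1/Y^2)$ for $t>0$, and $\zeta=e^{(\omega+W)t}/Y^2$ for $t<0$. Thus $J=5/Y^5+1/[Y^4(Y+2W)]$, and

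$$
\mathcal S_{\rm RM}=\frac{\phi^2}{Y}-\frac{2\phi^4}{Y^3}+\frac{\phi^6}{Y^5}\Big[10-\frac{2W}{Y+2W}\Big]+O(\phi^8). \tag{27}
$$

The density of states determines $\mathcal S$, since $\mathcal S\to0$ as $\omega\to\infty$. We may therefore compare Eqs. (18) and (27) order by order.

At second order, a general order parameter gives $\mathcal S=\langle\bar\Delta(2\omega-D\nabla^2)^{-1}\Delta\rangle$. This equals $\phi^2/Y$ only if $\Delta$ lies in the lowest Landau level.

At fourth order, agreement requires $\beta=2$. This fails for the triangular lattice. By Wick's theorem it holds for a Gaussian random superposition of lowest Landau level states in a large sample. For that ensemble the random matrix model is exact through fourth order.

At sixth order, the limit $Y\to\infty$ requires $\sigma=5$. The next term in $1/Y$ requires $\sum_kk\,p_k=1$. The sum rule (20), however, gives $\sum_kk\,p_k=5/3$. **No order parameter reproduces the random matrix model through sixth order.** The same holds for any ensemble of order parameters with finite sixth moment, because Eqs. (18) and (20) are linear in the averaged quantities.

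Equation (27) also shows why the model has no BCS limit. At $W=0$ it is the BCS series with the moments of $|\Delta|^2/\phi^2$ equal to $1,2,5$ rather than $1,1,1$. Independent matrix elements thus imitate a broad distribution of gap magnitudes, however weak the field. The local Dynes formula has no such defect: for $\Gamma\to0$ and $|\Delta|\to\Delta_0$ it becomes the BCS formula.

The Abrikosov-Gor'kov theory [19], on which the weak field models of Ref. [1] are patterned, retains a hard gap at weak pair breaking. Equation (24) excludes such a gap at any $H>0$. Even the typical local density of states at zero energy is positive at every field, for every arrangement of vortices. At the quasiclassical level, therefore, the typical density of states does not turn on at a finite threshold field.

## VI. Summary and Conclusions

In section III we showed that the lowest Cooperon eigenvalue enters the nonlinear theory of the mixed state through a topological identity. This gives the sharp inequality (10) for an arbitrary order parameter. For the lowest Landau level it also gives the local Dynes formula, with width $\Gamma=eDH/c$ and the error bounds (15)–(17). None of the three statistical assumptions of the random matrix description is needed.

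In section IV self-consistency turned these results into the parameter-free bounds (23)–(26), which hold at all fields. In section V we found that independent pairing matrix elements can be correct through fourth order in the order parameter, but never through sixth.

The results have two limitations. Our nonperturbative bounds concern zero energy and the smoothed spectrum of Eq. (4); at a sharp nonzero energy we have only the expansion (19). In addition, the Usadel equation omits the interference corrections that can localize quasiparticles and suppress the density of states on a much smaller energy scale [5,20].

Several questions remain. Is there an analogue of Eq. (10) at every real energy? Can Eq. (24) be strengthened to $\rho(0)/\rho_0\ge h/(2-h)$, the value for a self-consistent Dynes superconductor, which has the same slopes at both ends? How do the bounds change when the mean free path becomes comparable to the coherence length? Since Eqs. (24) and (25) contain no adjustable parameters, they can also be tested directly by specific heat and heat transport measurements on dirty alloys.
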